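\documentclass[12pt, reqno]{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\frakL}{{\mathfrak L}}
\newcommand{\defi}[1]{\textsf{#1}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
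\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\N}{N}
\numberwithin{equation}{section}

\title{Brauer classes of every order via descent on fibered surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Viray used corestrictions of quaternion algebras to construct $2$-torsion Brauer classes on certain genus $1$ fibrations, and Creutz and Viray obtained from these a presentation of $(\Br X)[2]$ for double covers of ruled surfaces. We give a finite presentation of $(\Br X)[n]$ by corestrictions of cyclic algebras for every fibered surface over an algebraically closed field and every $n$ prime to the characteristic. Classes of order divisible by the characteristic have the same shape, and so do all classes on surfaces over finite fields. The corresponding statement is false over every global field of characteristic different from $2$.
\end{abstract}

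\maketitle

\section{Introduction}

Let $X$ be a smooth projective geometrically integral surface over a field $k$, with function field $F$. To compute a Brauer--Manin obstruction on $X$, one wants to write the elements of $\Br X$ as central simple algebras over $F$. This is hardest for the \defi{transcendental} elements, those that remain nonzero over an algebraic closure of $k$.

One approach uses a \defi{fibration}, by which we mean a surjective morphism $\pi\colon X\to W$ to a smooth projective curve whose generic fiber $C$ is geometrically integral. Over an algebraically closed field every surface acquires a fibration after blowing up finitely many points, and this does not change its Brauer group. Let $K=k(W)$. From an \'etale $K$-algebra $L$, a unit $f$ of $F_L:=L\otimes_KF$ and a character $\chi\in\HH^1(L,\Q/\Z)$, we obtain a class
\begin{equation}\label{eq:shape}
\Cor_{F_L/F}\,(\chi,f)\in\Br F .
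\end{equation}
When $\chi$ is the Kummer character of $\ell\in L^\times$, the cyclic algebra $(\chi,f)$ is the symbol algebra $(\ell,f)_n$. We ask which of the classes \eqref{eq:shape} lie in $\Br X$, which are trivial, and whether they exhaust $\Br X$.

Suppose that $k$ is algebraically closed. Building on examples of Wittenberg \cite{Wit} and Ieronymou \cite{Ier} and on the descent of Poonen and Schaefer \cite{PS}, Viray \cite[Thm.~1.1]{Vir} treated the case where $k$ has characteristic $0$, $n=2$, and $C$ is given by $y^2=q(x)$ with $q$ a quartic. She identified the map $\ell\mapsto\Cor(\ell,x-\alpha)_2$, where $q(\alpha)=0$, with a map coming from $2$-descent, and showed that the preimage of $\Br X$ lies in an explicit finite group. Creutz and Viray \cite{CV1,CV2} then answered all three questions for $n=2$, in characteristic not $2$, for double covers of geometrically ruled surfaces whose branch curve is flat over $W$ and has simple singularities. Theirs is the closest earlier result to ours.

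Less has been done for other $n$ or other curves. Ingalls, Obus, Ozman and Viray \cite{IOOV} consider cyclic covers of $\PP^2$ of prime degree $n$, and describe the $n$-torsion classes that are fixed by the covering group. Symbol algebras are known for curves whose Jacobian has rational $n$-torsion \cite[Rem.~6.3]{CRR}, and Ure \cite{Ure} gives generators and some relations for the odd prime torsion in the Brauer group of an elliptic curve. Kresch and Tschinkel \cite{KT} use a fibration to compute $(\Br X)[n]$ effectively, by means of \v{C}ech cocycles, for surfaces over number fields whose geometric Picard group is torsion free and explicitly given.

We answer the three questions for all $n$ invertible in $k$, with no hypothesis on the genus, gonality or index of $C$, or on the singular fibers. Let $U\subsetneq C$ be a nonempty open subset, let $K^s$ be a separable closure of $K$, and put $F_s=K^s\otimes_KF$. The group
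\[
M:=\HH^1(U_{K^s},\mu_n)=\{g\in F_s^\times : \divv(g)\equiv0 \bmod n \text{ on } U_{K^s}\}/F_s^{\times n}
\]
is finite. We call $(L,f)$ a \defi{generating pair} for $U$ if the conjugates of $f$ lie in $M$ and generate it. Let $\frakL$ be the quotient of $L^\times/L^{\times n}$ determined by the relations among these conjugates; see \eqref{eq:frakL}. In Viray's setting, $\frakL=L^\times/K^\times L^{\times2}$.

\begin{theorem}\label{thm:main}
Let $k$ be algebraically closed, let $n$ be invertible in $k$, and let $\pi\colon X\to W$ be any fibration. Generating pairs exist for every $U$. For any such pair, the map
\[
h\colon\frakL\to\Br F,\qquad \ell\mapsto\Cor_{F_L/F}\,(\ell,f)_n
\]
has image $(\Br U)[n]$. The group $h^{-1}(\Br X)$ is finite, and it equals the subgroup $\Sel\subseteq\frakL$ cut out by the explicit local conditions of Definition~\ref{def:sel}. There is an exact sequence
\begin{equation}\label{eq:main}
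0\longrightarrow\frac{\NS X}{n\NS X+T_U}\stackrel{\varepsilon}{\longrightarrow}\Sel\stackrel{h}{\longrightarrow}(\Br X)[n]\longrightarrow0,
\end{equation}
where $T_U$ is generated by the components of the fibers and the closures of the points of $C\setminus U$, and $\varepsilon$ is given by the formula of Proposition~\ref{prop:formula}.
\end{theorem}

The generators can be found without knowing $\NS X$. As in \cite{CV2}, the N\'eron--Severi group is needed only for the relations.

One would like to drop the hypotheses on $n$ and $k$. The next two theorems address this.

\begin{theorem}\label{thm:p}
Let $\pi\colon X\to W$ be a fibration over a field $k$ of characteristic $p>0$.
\begin{enumerate}
\item If $k$ is algebraically closed and $n\geq1$ is arbitrary, then every element of $(\Br X)[n]$ has the form \eqref{eq:shape} with $n\chi=0$. One pair $(L,f)$ serves for all elements of any given finite subgroup.
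\item If $k$ is algebraically closed and $(\Pic C_{K^s})[p]=0$, then each pair $(L,f)$ accounts for only finitely many $p$-primary elements of $\Br X$. In particular, for $p$ odd there is an elliptic K3 surface for which no single pair accounts for $(\Br X)[p]$.
\item If $k$ is finite, then every element of $\Br X$ has the form \eqref{eq:shape}.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:counter}
\leavevmode
\begin{enumerate}
\item Over every global field $k$ of characteristic not $2$, there are a smooth fibration $X\to W$ and a transcendental element of $\Br X$ that does not lie in the subgroup of $\Br F$ generated by the image of $\Br K$ and all the classes \eqref{eq:shape}. For $k=\Q$ the element has order $2$.
\item There are a smooth projective threefold $X$ over $\C$, a smooth morphism with connected fibers from $X$ to a surface with function field $K$, and an element of $(\Br X)[2]$ that is not of the form \eqref{eq:shape} with $2\chi=0$.
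\end{enumerate}
\end{theorem}

Both counterexamples concern the given fibration. We do not know whether, for varieties of dimension at least $3$ over $\C$, the classes \eqref{eq:shape} suffice when the order of $\chi$ is unrestricted.

Pairs $(L,f)$ are familiar from explicit descent on Jacobians; see \cite{BPS} for the general formalism and \cite{BC} for its relation to Brauer--Manin obstructions on curves. In descent, $f$ is used to map a torsion module \emph{to} a permutation module or a quotient of one. We use the dual map, from a permutation module \emph{onto} $M$. It is surjective on $\HH^1$ because $K$ has cohomological dimension $1$. Working on the affine curve $U$, much as \cite{PS} works with a generalized Jacobian, lets us reach also the classes that do not come from the $n$-torsion of the Jacobian. The group $\Sel$ is a relative of the geometric Selmer group of \cite{CTSSD}.

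\subsection*{Outline}
In \S\ref{sec:sequence} we present $(\Br U)[n]$ as a quotient of $\frakL$, and in \S\ref{sec:relations} we write down the relations. In \S\ref{sec:selmer} we define $\Sel$, finish the proof of Theorem~\ref{thm:main}, and give examples. Theorems~\ref{thm:p} and~\ref{thm:counter} are proved in \S\ref{sec:p} and \S\ref{sec:counter}.

\subsection*{Notation}
We write $G=\Gal(K^s/K)=\Gal(F_s/F)$, $C^s=C_{K^s}$ and $U^s=U_{K^s}$. The curves $C$ and $C^s$ are regular, but need not be smooth. For an \'etale $K$-algebra $L$, let $\Delta=\Hom_K(L,K^s)$. An element $f\in F_L^\times$ is the same as a $G$-equivariant family $(f_\delta)_{\delta\in\Delta}$ in $F_s^\times$, and we call the $f_\delta$ its conjugates. We use the same notation for elements of $L^\times$. Residue fields are denoted by $\kappa(\cdot)$.

We identify $\Z/n$ with $\frac1n\Z/\Z$. The class $(\chi,f)$ is the cup product of $f$ with the image of $\chi$ in $\HH^2(L,\Z)$. In \S\S\ref{sec:sequence}--\ref{sec:selmer} the field $k$ is algebraically closed, and we fix compatible primitive roots of unity $\zeta_m\in k$ for all $m$ invertible in $k$. These identify $\mu_n$ with $\Z/n$ and $L^\times/L^{\times n}$ with $\HH^1(L,\Z/n)$ when $n$ is invertible.

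By \defi{purity} we mean the following fact \cite[Thm.~6.1]{Gro}. On a regular integral Noetherian scheme of dimension at most $2$ on which $n$ is invertible, the $n$-torsion of the Brauer group consists of the $n$-torsion classes over the function field whose residues at all points of codimension $1$ vanish.

\section{Obtaining the exact sequence}\label{sec:sequence}

By Tsen's theorem, every algebraic extension of $K$ has trivial Brauer group. Hence $G$ has cohomological dimension at most $1$, so $\HH^1(K,-)$ is right exact on torsion modules. Moreover, $E^\times$ is a cohomologically trivial $\Gal(E/K)$-module for every finite Galois extension $E/K$ \cite[Ch.~X, \S7]{Ser}. These facts, and therefore all results of this section, remain true if $K$ is replaced by a separable algebraic extension.

Let $\calP=F_s^\times/K^{s\times}$. This is the group of principal divisors on $C^s$, so it is torsion free. Recall that $\HH^2(K,F_s^\times)=\ker(\Br F\to\Br F_s)$.

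\begin{lemma}\label{lem:beta}
Let $n\geq1$ be any integer.
\begin{enumerate}
\item We have $\HH^2(K,F_s^\times)=\HH^2(K,\calP)$, and the connecting map is an isomorphism
\[
\beta\colon\HH^1(K,\calP/n)\stackrel{\sim}{\longrightarrow}\HH^2(K,F_s^\times)[n].
\]
The map $F^\times\to(\calP/n)^G$ is surjective.
\item For any pair $(L,f)$, the homomorphism $\Z^\Delta\to F_s^\times$, $\delta\mapsto f_\delta$, induces the map $\chi\mapsto\Cor_{F_L/F}(\chi,f)$ on $\HH^1(L,\Q/\Z)=\HH^2(K,\Z^\Delta)$.
\item If the $f_\delta$ generate the submodule $N\subseteq\calP/n$, then the classes $\Cor_{F_L/F}(\chi,f)$ with $n\chi=0$ are exactly the images under $\beta$ of the classes coming from $\HH^1(K,N)$.
\item Every finite submodule of $\calP/n$ is generated by the conjugates of some $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\HH^i(K,K^{s\times})=0$ for all $i\geq1$. So $F^\times\to\calP^G$ is surjective and $\HH^i(K,\calP)=\HH^i(K,F_s^\times)$ for $i\geq1$. This group vanishes for $i=1$ by Hilbert 90. Now take the cohomology of $0\to\calP\stackrel{n}{\to}\calP\to\calP/n\to0$.

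(2) We may assume that $L$ is a field. Let $H\subseteq G$ be the stabilizer of some $\delta\in\Delta$. The Shapiro isomorphism $\HH^2(H,\Z)\to\HH^2(G,\Z^\Delta)$ is the map induced by $1\mapsto\delta$, followed by corestriction. The claim follows because corestriction is natural in the module. This argument is valid over any ground field.

(3) The map $\HH^1(L,\Z/n)=\HH^1(K,(\Z/n)^\Delta)\to\HH^1(K,N)$ is surjective by right exactness. Apply (2) and the naturality of connecting maps.

(4) Let $\Delta$ be the submodule itself, viewed as a $G$-set. In each orbit choose an element $\delta$, and let $E$ be the fixed field of its stabilizer. By (1) over $E$, the class $\delta$ has a representative $f_\delta\in F_E^\times$. Extend this choice equivariantly.
\end{proof}

From now until the end of \S\ref{sec:selmer}, assume that $n$ is invertible in $k$. Then $\calP/n=F_s^\times/F_s^{\times n}$ contains $M$, and Lemma~\ref{lem:beta}(4) shows that generating pairs exist. Fix one, and let
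\[
R=\ker\left((\Z/n)^\Delta\to M\right).
\]
Choose a $G$-stable generating set $\Delta'\subseteq R$, and let $L'$ be the corresponding \'etale algebra. Represent the coordinates $r_\delta$ of each $r\in\Delta'$ by integers in $[0,n-1]$, and define
\begin{equation}\label{eq:frakL}
\rho\colon L'^\times\to L^\times,\quad\rho(a)_\delta=\prod_{r\in\Delta'}a_r^{\,r_\delta},
\qquad\qquad\frakL:=\frac{L^\times}{L^{\times n}\rho(L'^\times)}.
\end{equation}
Applying the right exact functor $\HH^1(K,-)$ to $(\Z/n)^{\Delta'}\to(\Z/n)^\Delta\to M\to0$ gives
\begin{equation}\label{eq:LisH1}
\frakL\cong\HH^1(K,M).
\end{equation}
By Lemma~\ref{lem:beta}, the map $h$ is well defined on $\frakL$ and corresponds to the map induced by $\beta$.

\begin{prop}\label{prop:curve}
There is an exact sequence
\[
0\longrightarrow(\Pic U)/n\stackrel{\varepsilon}{\longrightarrow}\HH^1(K,M)\stackrel{h}{\longrightarrow}(\Br U)[n]\longrightarrow0.
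\]
For $D\in\Div U$ there is a $g\in F_s^\times$ with $\divv(g)\equiv D\bmod n$ on $U^s$, and $\varepsilon(D)$ is the class of the cocycle $\gamma\mapsto\gamma(g)/g$.
\end{prop}

\begin{proof}
The group $\HH^2(-,\mu_n)$ vanishes on every affine curve over $K^s$ \cite[Thm.~VI.7.2]{Mil}. Hence $\Pic U^s$ is $n$-divisible and $(\Br F_s)[n]=0$. The first fact gives an exact sequence
\[
0\to M\to\calP/n\to(\Div U^s)/n\to0,
\]
and the second shows that $\beta$ identifies $\HH^1(K,\calP/n)$ with $(\Br F)[n]$. The module $\Div U^s$ is a sum of induced modules, one for each closed point of $U$. By Shapiro's lemma and Lemma~\ref{lem:beta}(1), the long exact sequence gives
\[
F^\times\stackrel{\divv}{\longrightarrow}(\Div U)/n\longrightarrow\HH^1(K,M)\longrightarrow(\Br F)[n]\longrightarrow\bigoplus_{P\in U}\HH^1(\kappa(P),\Z/n).
\]
The last map is induced by the valuations $F_s^\times\to\Z$, so it is the residue map \cite[Ch.~XII, \S3]{Ser}. Its kernel is $(\Br U)[n]$ by purity. The cokernel of the first map is $(\Pic U)/n$, and the description of $\varepsilon$ is that of the connecting map.
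\end{proof}

\section{Explicit computation of the relations}\label{sec:relations}

To use Proposition~\ref{prop:curve} as a presentation, we need an element of $L^\times$ that represents $\varepsilon(D)$. For double covers, Creutz and Viray obtain one by evaluating $f$ at $D$. In general, evaluating $f$ produces elements of a group dual to the one we need, so we argue differently.

Let $D$ and $g$ be as in Proposition~\ref{prop:curve}. Choose a finite Galois extension $E/K$ that contains every $\delta(L)$ and satisfies $g\in F_E$. Let $\Gamma=\Gal(E/K)$, and write
\[
\sigma(g)/g\equiv\prod_{\delta\in\Delta}f_\delta^{\,c(\sigma,\delta)}\pmod{F_s^{\times n}}\qquad(\sigma\in\Gamma)
\]
with integers $c(\sigma,\delta)$. Choose $\eta\in k$ with $\eta^{\#\Gamma}=\zeta_n$. Then $\N_{E/K}(\eta^{-n})=1$. Since $\widehat{\HH}{}^{-1}(\Gamma,E^\times)=0$, there are elements $b_\sigma\in E^\times$ with
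\begin{equation}\label{eq:b}
\prod_{\sigma\in\Gamma}\sigma^{-1}(b_\sigma)/b_\sigma=\eta^{-n}.
\end{equation}
This equation involves only $E$, so one solution serves for all $D$ for which $g$ can be taken in $F_E$. For $\delta\in\Delta$, let $\N_\delta\colon E^\times\to L^\times$ be the norm map given by $\N_\delta(b)_{\delta'}=\prod_{\gamma\in\Gamma,\ \gamma\delta=\delta'}\gamma(b)$.

\begin{prop}\label{prop:formula}
The class $\varepsilon(D)\in\frakL$ is represented by
\[
\prod_{\sigma\in\Gamma}\prod_{\delta\in\Delta}\N_\delta(b_\sigma)^{c(\sigma,\delta)}.
\]
\end{prop}

\begin{proof}
Let $I\subset\Z[\Gamma]$ be the augmentation ideal, with $G$ acting by left multiplication. Identify $b\in E^\times$ with $\sum_\gamma\gamma\otimes\gamma(b)\in(\Z[\Gamma]\otimes K^{s\times})^G$. Then $(I\otimes K^{s\times})^G$ is the group of elements of norm $1$, and there is a Kummer map from this group to $\HH^1(K,I/n)$.

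Consider the element
\[
\theta=\Big(\sum_\gamma\gamma\Big)\otimes\eta^{-1}+1\otimes\zeta_n .
\]
The product of its coordinates is $1$, so $\theta\in I\otimes K^{s\times}$. It is an $n$th root of $\eta^{-n}\in E^\times$, and $\gamma\theta-\theta=(\gamma-1)\otimes\zeta_n$. So the Kummer class of $\eta^{-n}$ is the class $\xi$ of the cocycle $\gamma\mapsto\gamma-1$.

The $G$-map $\Z[\Gamma]\to I$ with $1\mapsto\sigma-1$ sends $b\in E^\times$ to $\sigma^{-1}(b)/b$. By \eqref{eq:b}, the class $\xi$ is therefore the sum over $\sigma$ of the images of $b_\sigma\in E^\times/E^{\times n}=\HH^1(K,\Z[\Gamma]/n)$ under these maps.

Now push forward along the $G$-map $I\to M$ with $\sigma-1\mapsto\sigma(g)/g$. This sends $\xi$ to $\varepsilon(D)$. For each $\sigma$, the composite $\Z[\Gamma]\to I\to M$ lifts to the $G$-map $\Z[\Gamma]\to\Z^\Delta$ with $1\mapsto\sum_\delta c(\sigma,\delta)\delta$. The lift sends $b_\sigma$ to $\prod_\delta\N_\delta(b_\sigma)^{c(\sigma,\delta)}$.
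\end{proof}

\section{The Selmer group}\label{sec:selmer}

We now decide which classes $h(\ell)$ extend to $X$. Let $Z$ be the normalization of $W$ in $L$, and fix a closed point $w\in W$. Let $\OO_w$ be the henselization of the local ring at $w$, let $K_w\subset K^s$ be its fraction field, and let $I_w=\Gal(K^s/K_w)$. Choose $\sigma_w\in I_w$ that multiplies the $m$th roots of a uniformizer by $\zeta_m$, for all $m$ invertible in $k$. Write $M_w$ for the group of $I_w$-coinvariants of $M$. The points $z\in Z$ above $w$ correspond to the $I_w$-orbits in $\Delta$. We write $f_z\in M_w$ for the common image of the $f_\delta$ with $\delta$ in the orbit $z$.

Let $V_1,\dots,V_r$ be the reduced irreducible components of $X_w$. For each $i$, choose a smooth point of $V_i$ lying on no other component, and a curve in $X$ that is transverse to $V_i$ there. The branch of this curve through the point is a divisor $D_i$ on $X_{\OO_w}$, and $D_i\cdot V_j$ is $1$ if $i=j$ and $0$ otherwise. Choose $g_i\in F_s^\times$ with $\divv(g_i)\equiv D_i\bmod n$ on $U^s$, and set
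\[
\Phi_w=\big\langle\sigma_w(g_1)/g_1,\ \dots,\ \sigma_w(g_r)/g_r\big\rangle\subseteq M_w .
\]

\begin{defn}\label{def:sel}
The group $\Sel\subseteq\frakL$ consists of the classes of those $\ell\in L^\times$ such that
\begin{enumerate}
\item[(a)] $\prod_{Q\mid P}\N_{\kappa(Q)/\kappa(P)}(\ell)^{v_Q(f)}\in\kappa(P)^{\times n}$ for every $P\in C\setminus U$, where $Q$ runs over the points of $C_L$ above $P$; and
\item[(b)] $\sum_{z\mid w}v_z(\ell)f_z\in\Phi_w$ for every closed point $w\in W$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{lem:local}
Let $w$ be a closed point of $W$.
\begin{enumerate}
\item Evaluation of cocycles at $\sigma_w$ is an isomorphism $\HH^1(K_w,M)\to M_w$. It sends the restriction of $\ell\in\frakL$ to $\sum_{z\mid w}v_z(\ell)f_z$.
\item We have $(\Br X_{\OO_w})[n]=0$. The kernel of $\HH^1(K_w,M)\to\Br U_{K_w}$ corresponds to $\Phi_w$.
\item If $X_w$ is irreducible and $(C\setminus U)_{K_w}$ has a closed point of degree prime to $n$, then $\Phi_w=0$.
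\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $N$ be a finite $I_w$-module killed by $n$. The wild inertia group has order prime to $n$, so its invariants and coinvariants on $N$ agree. The tame quotient is the product of the groups $\Z_l$ over the primes $l$ invertible in $k$, and $\sigma_w$ is a topological generator. So evaluation at $\sigma_w$ is an isomorphism from $\HH^1(K_w,N)$ to the coinvariants of $N$, and it is natural in $N$.

Take $N=(\Z/n)^\Delta$. The coinvariants have one coordinate for each $z\mid w$, given by summing over the orbit. On $\HH^1$, this sum induces the norm from the factor $L_z$ of $L\otimes_KK_w$ to $K_w$. So the $z$-coordinate of the image of $\ell$ is $v_w(\N_{L_z/K_w}\ell)=v_z(\ell)$. The formula for $M$ follows by naturality.

(2) By proper base change \cite[Cor.~VI.2.7]{Mil}, we have $\HH^2(X_{\OO_w},\mu_n)=\HH^2(X_w,\mu_n)=(\Z/n)^r$, and the class of a line bundle is its vector of degrees on the $V_j$. The $D_i$ give a basis. The Kummer sequence now shows that $(\Br X_{\OO_w})[n]=0$ and that the $D_i$ generate $(\Pic X_{\OO_w})/n$. As $X_{\OO_w}$ is regular, they also generate $(\Pic C_{K_w})/n$ and $(\Pic U_{K_w})/n$. Apply Proposition~\ref{prop:curve} over $K_w$.

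(3) Here $r=1$, so $(\Pic C_{K_w})/n$ is cyclic, and any point of degree prime to $n$ generates it. Thus $(\Pic U_{K_w})/n=0$.
\end{proof}

Let $S\subset W$ be a nonempty finite set outside which $Z\to W$ is \'etale and the hypotheses of Lemma~\ref{lem:local}(3) hold. Such a set exists. Indeed, almost all fibers are irreducible. If $P\in C\setminus U$, then the separable closure of $K$ in $\kappa(P)$ splits over $K_w$ for almost all $w$, and for these $w$ the points above $P$ have degree $1$ or a power of the characteristic. Put
\[
L(S,n)=\{\ell\in L^\times: n\mid v_z(\ell)\text{ for all }z\text{ not above }S\}/L^{\times n}.
\]
This is $\HH^1(-,\mu_n)$ of the part of $Z$ above $W\setminus S$. If the components $Z_i$ of $Z$ have $s_i$ points above $S$, then its order is $\prod_in^{2g(Z_i)+s_i-1}$.

\begin{prop}\label{prop:sel}
We have $h^{-1}(\Br X)=\Sel$. This group is the image in $\frakL$ of the subgroup of $L(S,n)$ defined by condition \textup{(a)} and by condition \textup{(b)} at the points of $S$. In particular, it is finite.
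\end{prop}

\begin{proof}
Let $\ell\in L^\times$. Residues commute with corestriction, and $v_Q(\ell)=0$ at every closed point $Q$ of $C_L$. So the product in (a) represents the residue of $h(\ell)$ at $P$, up to inversion. Hence (a) holds if and only if $h(\ell)\in\Br C$.

Assume that this is so. Passing from $X$ to $X_{\OO_w}$ does not change the residues along the $V_i$. By purity and the vanishing of $(\Br X_{\OO_w})[n]$, these residues all vanish if and only if $h(\ell)$ becomes zero over $K_w$. By Lemma~\ref{lem:local}, this is condition (b) at $w$. Purity on $X$ now gives $h^{-1}(\Br X)=\Sel$.

For $w\notin S$, the group $I_w$ acts trivially on $\Delta$, $\Delta'$ and $M$, and $\Phi_w=0$. So (b) says that the vector $(v_z(\ell))_{z\mid w}\in(\Z/n)^\Delta$ lies in $R$. This is automatic for $\ell\in L(S,n)$.

Conversely, suppose that $\ell$ satisfies (b), and let $Z'$ be the normalization of $W\setminus S$ in $L'$. The points of $Z'$ above $w$ correspond to the elements of $\Delta'$. Write each of the finitely many nonzero vectors $(v_z(\ell))_{z\mid w}$ with $w\notin S$ as an integral combination of elements of $\Delta'$. The coefficients define a divisor on $Z'$. Since $Z'$ is a smooth affine curve, $\Pic Z'$ is $n$-divisible, so this divisor is congruent modulo $n$ to the divisor of some $a\in L'^\times$. Then $\ell/\rho(a)$ lies in $L(S,n)$ and has the same class in $\frakL$ as $\ell$.
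\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $\Pic X\to\Pic U$ is surjective, and its kernel is generated by the prime divisors that do not meet $U$. Since $\Pic^0X$ is $n$-divisible, $(\Pic U)/n=\NS X/(n\NS X+T_U)$. We have $\Br X\subseteq\Br U$, so the theorem follows from Lemma~\ref{lem:beta}(4), the isomorphism \eqref{eq:LisH1}, and Propositions~\ref{prop:curve}, \ref{prop:formula} and~\ref{prop:sel}.
\end{proof}

\begin{remark}
Suppose that $k$ is an algebraic closure of a field $k_0$ over which $\pi$, $U$, $L$ and $f$ are defined. The maps in Proposition~\ref{prop:curve} are canonical, and \eqref{eq:LisH1} depends only on $\zeta_n$. So \eqref{eq:main} is a sequence of Galois modules over $k_0$ once $\Sel$ is replaced by $\Hom(\mu_n,\Sel)$.
\end{remark}

\begin{example}
Let $n=2$ and let $U$ be the affine curve $y^2=c\,q(x)$, with $q$ monic and separable of degree $2g+2$. Take $L=K[\alpha]/(q(\alpha))$ and $f=x-\alpha$. The only relation among the conjugates of $f$ is that their product is a square. Since $\#M=2^{2g+1}$, they generate $M$. Thus $\frakL=L^\times/K^\times L^{\times2}$. Condition (a) says that $\N_{L/K}(\ell)$ is a square in $K(\sqrt c)$. Outside $S$, condition (b) says that the $v_z(\ell)$ with $z\mid w$ all have the same parity. For $g=1$, this last condition is the necessary condition of \cite{Vir}. For any $g$ we obtain a presentation with the same generating algebras as in \cite{CV2}, now with arbitrary singularities of the branch curve.
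\end{example}

\begin{example}
Let $C$ be an elliptic curve with origin $O$, let $U=C\setminus\{O\}$, and let $n>1$ be invertible in $k$. Then $M=C[n]$. We may take $\Delta=C[n]\setminus\{O\}$ and $\divv(f_T)=n(T)-n(O)$. Condition (a) always holds. At an irreducible fiber, (b) says that $\sum_{z\mid w}v_z(\ell)T_z$ vanishes in the coinvariants of $C[n]$, where $T_z$ is any point of the orbit $z$.
\end{example}

\begin{example}
Let $X$ be a smooth quartic surface in characteristic $0$, blown up at the base points of a general pencil of plane sections. Then $C$ is a smooth plane quartic with a rational point $O$. For $U=C\setminus\{O\}$ and $n=2$ we have $M=(\Pic C^s)[2]$. Let $L$ be the degree $28$ algebra of bitangents, and let $f$ be the equation of a bitangent divided by a fixed linear form over $K$. Differences of odd theta characteristics generate $(\Pic C^s)[2]$, so the group generated by the $f_\delta$ contains $M$. By Lemma~\ref{lem:beta}(3) and Proposition~\ref{prop:curve}, every $2$-torsion Brauer class on the quartic surface is $\Cor_{F_L/F}(\ell,f)_2$ for some $\ell\in L^\times$.
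\end{example}

\section{Torsion at the characteristic, and finite ground fields}\label{sec:p}

A proper curve over a separably closed field has trivial Brauer group, including the $p$-primary part \cite[Cor.~5.8]{Gro}. So over any ground field we have
\begin{equation}\label{eq:algebraic}
\Br X\subseteq\Br C\subseteq\HH^2(K,F_s^\times).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:p}]
(1) By \eqref{eq:algebraic} and Lemma~\ref{lem:beta}(1), the elements of a finite subgroup of $(\Br X)[n]$ are the images under $\beta$ of finitely many continuous cocycles with values in $\calP/n$. These values generate a finite submodule. Apply parts (4) and (3) of Lemma~\ref{lem:beta}.

(2) Let $\Lambda$ be the image of $\Z^\Delta$ in $\calP$. Let $\Sigma$ be a finite $G$-stable set of closed points of $C^s$ that contains the zeros and poles of the $f_\delta$. There is a map from the sequence $0\to\Lambda\to\Z^\Sigma\to\Z^\Sigma/\Lambda\to0$ to the sequence $0\to\calP\to\Div C^s\to\Pic C^s\to0$. Let $N$ be the image of $\Z^\Sigma$ in $\Pic C^s$.

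Suppose that $\Cor_{F_L/F}(\chi,f)$ lies in $\Br C$. Then its image in $\HH^2(K,\Div C^s)$ is zero. Since $\Z^\Sigma$ is a direct summand of $\Div C^s$, the image of $\chi$ in $\HH^2(K,\Lambda)$ comes from $\HH^1(K,\Z^\Sigma/\Lambda)$. Hence $\Cor_{F_L/F}(\chi,f)$ lies in the image of
\[
\HH^1(K,N)\to\HH^1(K,\Pic C^s)\to\HH^2(K,\calP).
\]
The module $N$ is finitely generated and has no $p$-torsion. So the $p$-primary part of the torsion group $\HH^1(K,N)$ injects into $\HH^1(K,N/N_{\mathrm{tors}})$, which is finite. This proves the first assertion.

For the second, let $X$ be the Kummer surface of $E\times E$, where $E$ is a supersingular elliptic curve, fibered over $E/\{\pm1\}$. The generic fiber is a quadratic twist of $E$, so $(\Pic C^s)[p]=0$. But $X$ is a K3 surface of Picard number $22$, and the Brauer group of such a surface is isomorphic to the additive group of $k$ \cite{Art,Mil76}.

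(3) Represent the given class by a continuous $2$-cocycle with values in $F_s^\times$, using \eqref{eq:algebraic}. Let $\Delta\subset F_s^\times$ be a finite $G$-stable set containing its values, and put $f_\delta=\delta$. The class comes from $\HH^2(K,\Lambda)$, where $\Lambda$ is now the image of $\Z^\Delta\to F_s^\times$. A global function field has strict cohomological dimension $2$ \cite[\S VIII.3]{NSW}, so $\HH^3(K,\ker(\Z^\Delta\to\Lambda))=0$. Thus the class comes from $\HH^2(K,\Z^\Delta)$. We conclude by Lemma~\ref{lem:beta}(2), which holds over any ground field.
\end{proof}

\section{Two counterexamples}\label{sec:counter}

Both parts of Theorem~\ref{thm:counter} are detected by a double residue. We first show that this residue is divisible by $2$ on the classes \eqref{eq:shape}, and then construct unramified classes on which it is not.

Let $A$ be $\Z/2$ or $\Q_2/\Z_2$. A discrete valuation $v$ on a field $E$, with residue characteristic not $2$, has residue maps $\partial_v\colon\HH^i(E,A(j))\to\HH^{i-1}(\kappa(v),A(j-1))$. We use two standard rules \cite[Part~I, \S8]{GMS}. If $v'$ extends $v$ with ramification index $e$, then $\partial_{v'}\circ\Res=e\Res\circ\,\partial_v$. If $E'/E$ is finite and the integral closure in $E'$ of the valuation ring is finite over it, then
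\begin{equation}\label{eq:cores}
\partial_v\circ\Cor_{E'/E}=\sum_{v'\mid v}\Cor_{\kappa(v')/\kappa(v)}\circ\,\partial_{v'}.
\end{equation}
Here corestriction along a purely inseparable extension is multiplication by the degree. If $\nu$ is the composite of a discrete valuation on $E$ with a discrete valuation on its residue field, we write
\[
\lambda_\nu\colon\HH^2(E,A(1))\to\HH^0(\kappa(\nu),A(-1))
\]
for the composite of the two residue maps. It factors through the henselization of $E$ at $\nu$. It kills $(\chi,f)$ whenever $\chi$ is unramified at $\nu$, since the first residue is then a multiple of a character that is unramified at the second valuation.

\begin{lemma}\label{lem:parity}
Let $F/K$ be an extension of fields, and let $s,t\in K^\times$ and $x,y,u\in F^\times$ satisfy
\begin{equation}\label{eq:conic}
x^2=su,\qquad y^2=t(1-u).
\end{equation}
Let $v$ be a discrete valuation on $F$ with uniformizer $x$, at which $u$ and $y$ are units. Suppose that its residue field is the rational function field $\F(u,y)$ over a field $\F$ of characteristic not $2$, and that the residue field of $v|_K$ is $\F(t)$. Let $\nu$ be the composite of $v$ with the $y$-adic valuation. Then $\lambda_\nu$ maps the following into $2\HH^0(\F(u),A(-1))$:
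\begin{enumerate}
\item every class coming from $\HH^2(K,A(1))$;
\item every class $\Cor_{F_L/F}(\chi,f)$ with $L$ \'etale over $K$, $\chi\in\HH^1(L,A)$ and $f\in F_L^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
No element $a\in K$ has $v(a)=1$. Otherwise $u=(x/a)^2(a^2/s)$ would reduce to a square times an element of $\F(t)$. This is impossible, because the $u$-adic valuation of $\F(u,y)$ is trivial on $\F(t)$. So $s$ is a uniformizer of $v|_K$ and the ramification index is $2$. This proves (1). It also shows that $\nu(K^\times)$ has basis $\nu(s),\nu(t)$, and that $\nu|_K$ has residue field $\F$.

For (2), we may assume that $L$ is a field. Applying \eqref{eq:cores} twice gives
\[
\lambda_\nu\big(\Cor_{F_L/F}(\chi,f)\big)=\sum_{\nu'\mid\nu}\Cor_{\kappa(\nu')/\F(u)}\lambda_{\nu'}(\chi,f).
\]
We show that each summand is divisible by $2$. Fix $\nu'$, and let $e$ be the index of $\nu'(K^\times)$ in the rank $2$ lattice $\nu'(L^\times)$.

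Suppose that $e$ is odd. Then $\nu'(s)$ and $\nu'(t)$ form a basis of $\nu'(L^\times)\otimes\Z_2$. By the structure of tame inertia, over the henselization of $L$ at $\nu'$ we can write
\[
\chi=\chi_0+(s)\cup c_1+(t)\cup c_2 .
\]
Here $\chi_0$ is unramified, $c_1$ and $c_2$ are Galois invariant elements of $A(-1)$, and $(\cdot)$ denotes the Kummer class with coefficients in $\Z_2(1)$. Over the henselization of $F_L$ at $\nu'$ we have $(s)=2(x)-(u)$ and $(t)=2(y)-(1-u)$, and both $u$ and $1-u$ are units. So there $\chi=\chi_1+2\chi_2$ with $\chi_1$ unramified, and $\lambda_{\nu'}(\chi,f)=2\lambda_{\nu'}(\chi_2,f)$.

Suppose that $e$ is even. Then there are $i,j\in\{0,1\}$, not both zero, and $b\in L^\times$ such that $a=s^it^j/b^2$ is a unit at $\nu'$. By \eqref{eq:conic},
\[
a\,u^i(1-u)^j=(x^iy^j/b)^2 .
\]
Let $\F'$ be the algebraic closure of $\F$ in $\kappa(\nu')$. The reduction of $a$ lies in $\F'$, so the left side reduces to a nonsquare in $\F'(u)$. Hence $[\kappa(\nu'):\F'(u)]$ is even. The fields $\kappa(\nu')$ and $\F'(u)$ have the same group $\HH^0(-,A(-1))$, because $\F'$ is algebraically closed in both. So the corestriction between them is multiplication by this even degree.
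\end{proof}

We next construct the varieties. Let $k$ be a valued field of residue characteristic not $2$, let $\varpi\in k^\times$ have positive valuation, and let $m\geq2$ be a power of $2$ with $\mu_m\subset k$. Let $W$ and $Y$ be the smooth projective curves given by
\begin{equation}\label{eq:curves}
W\colon\ z^{2m}=1+\varpi\Big(t+\frac1t\Big),\qquad\quad Y\colon\ z'^{\,2m}=1+\varpi\Big(u+\frac1u+\frac1{1-u}\Big).
\end{equation}
The right sides have simple poles. Their zeros are also simple, since they reduce to $0,\infty$ in the first case and to $0,1,\infty$ in the second. So these are geometrically connected tame covers of $\PP^1$, totally ramified over the poles. In particular, the divisor of $t$ on $W$ and the divisors of $u$ and $1-u$ on $Y$ are divisible by $2m$.

Geometrically, the unique quadratic subcover of $Y\to\PP^1$ is ramified at all three of $0,1,\infty$. So $u$ and $1-u$ are independent modulo squares on $Y$, over any extension of $k$.

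\begin{proof}[Proof of Theorem~\ref{thm:counter}(1)]
Let $m$ be the number of roots of unity of $2$-power order in $k$. By the Chebotarev density theorem, there is a place of odd residue characteristic that is inert in $k(\mu_{2m})$. Its residue field $\F$ also contains exactly $m$ such roots of unity. Let $s=\varpi$ be a uniformizer. For $k=\Q$ we have $m=2$ and may take $s=3$.

Let $X$ be the normalization of $W\times Y$ in the field $F$ obtained by adjoining solutions $x,y$ of \eqref{eq:conic}. By the preceding paragraphs, $X\to W\times Y$ is \'etale of degree $4$, and $X\to W$ is smooth with geometrically connected fibers. The divisors of $x$ and $y$ on $X$ are divisible by $m$, so
\[
\mathcal A:=(x,y)_m\in\Br X .
\]

The field $F$ is generated by $z$ and $z'$ over $k(u,y)(x)$, and it has degree $(2m)^2$ over that field. The Gauss valuation on $k(u,y)$ is totally ramified in $k(u,y)(x)$, with uniformizer $x$ and residue field $\F(u,y)$. The right sides of \eqref{eq:curves} reduce to $1$. By Hensel's lemma, $F$ embeds in the completion, with $z$ and $z'$ reducing to $1$. This embedding carries $K=k(t,z)$ into the completion of $k(t)$, whose residue field is $\F(t)$. The induced valuation on $F$ therefore satisfies the hypotheses of Lemma~\ref{lem:parity}.

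Take $A=\Q_2/\Z_2$. The group $\HH^0(\F(u),A(-1))$ is cyclic of order $m$, and $\lambda_\nu(\mathcal A)$ generates it, because $x$ and $y$ are uniformizers of the two discrete valuations. So $\lambda_\nu(\mathcal A)$ is not divisible by $2$. If $\mathcal A$ were a sum of a class from $\Br K$ and classes \eqref{eq:shape}, then taking $2$-primary components would contradict Lemma~\ref{lem:parity}.

It remains to show that $\mathcal A$ is transcendental. Let $k'/k$ be any finite extension that contains a $2m$th root of $s$, and put $x'=x/\sqrt s$, where $\sqrt s$ is the $m$th power of that root. Over $k'$ we have $u=x'^2$ and $\mathcal A=(x',y)_m$. Extend the place to $k'$, with residue field $\F'$. As before, $Fk'$ embeds in the completion of $k'(x',y)$ at the Gauss valuation. There $\mathcal A$ is unramified and specializes to the nonzero class $(x',y)_m\in\Br\F'(x',y)$. Thus $\mathcal A$ survives every finite extension of $k$.
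\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}(2)]
For a field $E$ of characteristic $0$, let $\widetilde E=\bigcup_rE((\varpi^{1/r}))$. Then $E$ and $\widetilde E$ have the same absolute Galois group, and $\widetilde E^\times=E^\times\widetilde E^{\times2}$. The field $k=\widetilde\C$ is algebraically closed and has the cardinality of $\C$, so it is isomorphic to $\C$. We work over $k$, with $m=2$.

Let $B=W\times W$, and write $s$ and $t$ for the function $t$ on the two factors. Let $X\to B\times Y$ be the \'etale cover of degree $4$ defined by \eqref{eq:conic}. As before, $X\to B$ is smooth with connected fibers, and $(x,y)_2\in\Br X$. Put $K_0=\C(s,t)$ and $F_0=\C(x,y,u)$. By Hensel's lemma there is an embedding of $F=k(X)$ in $\widetilde{F_0}$ that carries $K=k(B)$ into $\widetilde{K_0}$.

Suppose that $(x,y)_2=\Cor_{F_L/F}(\chi,f)$ with $2\chi=0$. After base change to $\widetilde{K_0}$, the algebra $L$ and the character $\chi$ come from an \'etale $K_0$-algebra $L_0$ and a character $\chi_0\in\HH^1(L_0,\Z/2)$. After base change to $\widetilde{F_0}$, the function $f$ is a square times a unit $f_0$ of $L_0\otimes_{K_0}F_0$. Since $\HH^2(F_0,\mu_2)=\HH^2(\widetilde{F_0},\mu_2)$, we obtain $(x,y)_2=\Cor(\chi_0,f_0)$ in $\Br F_0$.

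Now apply Lemma~\ref{lem:parity} to $F_0/K_0$, with the $x$-adic valuation, $\F=\C$ and $A=\Z/2$. It gives $\lambda_\nu(\Cor(\chi_0,f_0))=0$, whereas $\lambda_\nu((x,y)_2)\neq0$. This is a contradiction.
\end{proof}

\end{document}
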